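\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theom}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Honorary multiple Deligne values and Broadhurst's sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiple Deligne values are iterated integrals on the projective line minus $0,1,\infty$ and a primitive sixth root of unity. In 2014 Broadhurst made six conjectures about them. The first three are known for motivic periods, and we prove the other three in that setting. They predict a sum rule in each odd weight, the descent of a certain real part to multiple zeta values in each even weight, and its reduction to depth two by means of one alternating sum per cusp form. All the predicted identities follow for the complex numbers; the uniqueness assertions are proved only motivically. We also extend the descent to every depth, and we express the rational numbers in Broadhurst's table through period polynomials.
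\end{abstract}

\tableofcontents

\section{Introduction}

Put $\lambda=e^{i\pi/3}$ and consider the forms
$$A=d\log t,\qquad B=-d\log(1-t),\qquad C=-d\log(1+t),\qquad D=-d\log(1-\lambda t).$$
A word $W$ in these letters is \textit{legal} if it neither begins with $B$ nor ends with $A$. It then has an iterated integral $Z(W)$ over $[0,1]$, in which the first letter is the outermost integration. The \textit{weight} of $W$ is its length, and its \textit{depth} is the number of letters other than $A$. Words in $A,B$ give the \textbf{multiple zeta values} (MZV), words in $A,B,C$ the alternating sums, and words in $A,B,D$ the \textbf{multiple Deligne values} (MDV). In depth two, with $\Li_{m,n}(x,y)=\sum_{0<k<l}x^{k}y^{l}k^{-m}l^{-n}$, we have
\begin{equation}\label{eq:words}
\begin{array}{ll}
Z(A^{n-1}DA^{m-1}D)=\Li_{m,n}(1,\lambda), & Z(A^{n-1}DA^{m-1}B)=\Li_{m,n}(\overline{\lambda},\lambda),\\[2pt]
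Z(A^{n-1}BA^{m-1}D)=\Li_{m,n}(\lambda,1), & Z(A^{n-1}CA^{m-1}B)=\Li_{m,n}(-1,-1).
\end{array}
\end{equation}

MDV of weight $11$ occur in Panzer's evaluation of a seven-loop period of $\phi^{4}$ theory \cite{Pa1}. This led Broadhurst to tabulate them and to state six conjectures \cite[\S 3]{B}. His Conjectures 1 to 3 concern dimensions, generators and parity, and their motivic versions are known by the work of Deligne \cite{De} and Panzer \cite{Pa1,Pa2}. The remaining three were found numerically. Let $M_{w}$ be the dimension of the space of cusp forms of weight $w$ for $\mathrm{SL}_{2}(\Z)$.
\begin{description}
\item[Conjecture 4 (sum rule).] For odd $w>1$, exactly one combination
$$X_{w}=\sum_{k=1}^{(w-1)/2}C_{w,k}\,\Im Z(A^{w-2k-1}DA^{2k-1}B),$$
with integers $C_{w,k}$ of greatest common divisor $1$ and $C_{w,1}>0$, reduces to lower depth and products. No $C_{w,k}$ is zero, and $X_{w}\in\Q\pi^{w}$.
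\item[Conjecture 5 (honorary MZV).] For even $w$, the number $\Re Z(A^{w-2}D^{2})$ is \textit{honorary}, meaning that it is a $\Q$-linear combination of MZV.
\item[Conjecture 6 (modular forms).] For even $w$, there are unique rational numbers $Q_{w,k}$ such that
$$3^{w-4}\,\Re Z(A^{w-2}D^{2})+\sum_{k=1}^{M_{w}}Q_{w,k}\,Z(A^{w-2k-2}CA^{2k}B)$$
reduces to MZV of depth two.
\end{description}
Broadhurst tested Conjecture 4 up to weight $31$, and Conjectures 5 and 6 up to weight $36$.

Uniqueness statements about these real numbers require linear independence results that are at present out of reach. We therefore work with their \textbf{motivic} versions $Z^{\m}(W)$. A relation between motivic periods implies the same relation between the numbers, and the converse is predicted by Grothendieck's period conjecture.

\paragraph{Main Results:}
\begin{itemize}
\item[$(i)$] Conjecture 5 is the depth two case of a descent that holds in every depth.
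\begin{theom}
For all $a,b\geq1$, the real part of
$$\sum_{s=0}^{b-1}\frac{(-i\pi/3)^{s}}{s!}\,Z(A^{a}D^{b-s})$$
is a $\Q$-linear combination of MZV of weight $a+b$. In particular, Conjecture 5 is true.
\end{theom}
We also list all the motivic MDV of depth two whose real part is honorary (Corollary \ref{class}).

\item[$(ii)$]
\begin{theom}
Conjecture 4 is true for motivic MDV. In particular, for each odd $w>1$ there are nonzero integers $C_{w,k}$ for which the real number $X_{w}$ lies in $\Q\pi^{w}$.
\end{theom}
The coefficients solve a linear system whose matrix is the identity modulo $3$. We show that they are nonzero by computing their $3$-adic valuations.

\item[$(iii)$]
\begin{theom}
Conjecture 6 is true for motivic MDV, so the predicted reduction holds for the real numbers. The $Q_{w,k}$ are determined by the condition
$$\sum_{k=1}^{M_{w}}Q_{w,k}\,P_{2k+1}=\frac{P(1,3)}{18}$$
for every even period polynomial $P=\sum_{r}P_{r}x^{r-1}y^{w-r-1}$ of weight $w$ that is divisible by $xy$.
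\end{theom}
Other choices of $M_{w}$ alternating sums work equally well. When $M_{w}>0$, the motivic version of $\Re Z(A^{w-2}D^{2})$ does not reduce to depth two by itself.
\end{itemize}

\noindent\textsc{Remarks}
\begin{itemize}
\item The descent argument uses Glanois's method of detecting MZV through the coaction \cite{Gl1,Gl2}. We also use her result that the alternating sums in Conjecture 6 are motivic MZV \cite{Gl2}. Inverting a coaction matrix modulo a prime is the technique of Deligne \cite{De} and Brown \cite{Br}.
\item The linear system (\ref{eq:system}) for the $C_{w,k}$ is due to Panzer. It is reported in \cite[\S4]{B}, where it is solved for $w\leq601$. What we add is its analysis in all weights. The signs of the solution change at $w=273$ and $w=585$, so non-vanishing cannot come from positivity.
\item Real and imaginary parts of words in $A,D$ are the multiple Clausen and Glaisher values of \cite{BBK}. They are closely related to log-sine integrals at $\pi/3$, whose connection with MZV has been studied by Umezawa \cite{Um} and recently by Bachmann \cite{Ba}. We do not use these works, and we have not examined whether $(i)$ could also be derived from them.
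\item We do not give a closed formula for the rational number $X_{w}/\pi^{w}$.
\end{itemize}

\paragraph{Contents:}
Section 2 recalls the motivic setting and the descent criteria. Sections 3, 4 and 5 prove $(i)$, $(ii)$ and $(iii)$. The two coaction computations are in Appendix A, and the facts needed about periods of cusp forms are in Appendix B.

\section{Motivic Background}

\subsection{Motivic periods}

Let $\cH=\bigoplus_{w\geq 0}\cH_{w}$ be the graded $\Q$-algebra of effective motivic periods of $\mathcal{MT}(\Z[\lambda])$, the category of mixed Tate motives over $\Z[\lambda]$. It is taken with respect to the canonical fibre functor and the inclusion $\Q(\lambda)\subset\mathbb{C}$. It has a period map $\per:\cH\to\mathbb{C}$, and it contains an element $\LL$ of weight $1$ and period $2\pi i$.

Let $\mathcal{A}$ be the Hopf algebra of the unipotent motivic Galois group, $\cL=\mathcal{A}_{>0}/\mathcal{A}_{>0}^{2}$, and $\fu=\bigoplus_{r}\cL_{r}^{\vee}$ the graded Lie algebra. By \cite{DG,De}, $\fu$ is free with one generator in each degree $r\geq2$. There is a non-canonical isomorphism of graded comodules
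\begin{equation}\label{eq:falphabet}
\cH\cong\Q\langle f_{2},f_{3},f_{4},\ldots\rangle\otimes\Q[\LL],
\end{equation}
where the coaction is deconcatenation on the first factor and is trivial on $\LL$. In particular $\cL_{1}=0$ and $\cH_{1}=\Q\LL$.

The differences of $0,1,\overline{\lambda}$ are units. Hence the motivic iterated integrals $I^{\m}(0;a_{1},\ldots,a_{w};1)$ of the forms $dt/(t-a_{j})$, with $a_{j}\in\{0,1,\overline{\lambda}\}$, lie in $\cH_{w}$. Here $a_{1}$ is the innermost integration, and divergent integrals are regularized with the usual tangential base points. We define $Z^{\m}(W)$ by reversing $W$, replacing $A,B,C,D$ by $0,1,-1,\overline{\lambda}$, and multiplying by $(-1)^{\mathrm{depth}}$. Writing $\{a\}^{j}$ for $j$ copies of $a$, we set, for roots of unity $x,y$,
\begin{gather*}
\Li^{\m}_{n}(y)=-I^{\m}(0;y^{-1},\{0\}^{n-1};1),\\
\Li^{\m}_{m,n}(x,y)=I^{\m}(0;(xy)^{-1},\{0\}^{m-1},y^{-1},\{0\}^{n-1};1).
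\end{gather*}
When all arguments are $1$ we write $\zeta^{\m}(n)$ and $\zeta^{\m}(m,n)$. Note that $\zeta^{\m}(1)=0$.

Let $\cH^{1}\subset\cH$ be the span of the motivic MZV. By Brown's theorem \cite{Br}, the effective periods of $\mathcal{MT}(\Z)$ form the ring $\cH^{1}\oplus\LL\cH^{1}$. The corresponding Lie algebra $\fu^{1}$ is free with one generator in each odd degree $r\geq3$, and it is a quotient of $\fu$. The motivic alternating sums span a ring $\cH^{2}\supset\cH^{1}$. All these rings embed in the periods of $\mathcal{MT}(\Q(\lambda))$, compatibly with the coactions.

\paragraph{Conjugation.} The nontrivial automorphism of $\Q(\lambda)$, together with complex conjugation on Betti realizations, induces involutions $\xi\mapsto\overline{\xi}$ of $\cH$, $\mathcal{A}$, $\cL$ and $\fu$. They respect products and the coaction, and they exchange $\lambda$ and $\overline{\lambda}$ in iterated integrals. Moreover $\overline{\LL}=-\LL$, the ring $\cH^{1}$ is fixed, and $\per\overline{\xi}=\overline{\per\xi}$. We write
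$$\xi^{\pm}=\tfrac12(\xi\pm\overline{\xi}),\qquad\text{so that}\qquad \per\xi^{+}=\Re\per\xi,\quad \per\xi^{-}=i\,\Im\per\xi .$$

\subsection{Derivations}

Projecting the left factor of the coaction to $\cL_{r}$ gives derivations $D_{r}:\cH_{w}\to\cL_{r}\otimes\cH_{w-r}$, which kill $\LL$. A superscript $\fl$ denotes a class in $\cL$. By Goncharov \cite{Go} and Brown \cite{Br},
\begin{multline}\label{eq:Dr}
D_{r}I^{\m}(a_{0};a_{1},\ldots,a_{w};a_{w+1})\\
=\sum_{j=0}^{w-r}I^{\fl}(a_{j};a_{j+1},\ldots,a_{j+r};a_{j+r+1})\otimes I^{\m}(a_{0};a_{1},\ldots,a_{j},a_{j+r+1},\ldots,a_{w};a_{w+1}).
\end{multline}
We call the $j$-th term the \textit{cut} from $a_{j}$ to $a_{j+r+1}$. For a nonempty sequence $V$, with all entries and endpoints zero or roots of unity, the standard properties of iterated integrals give:
\begin{itemize}
\item[(I1)] $I^{\fl}(a;V;b)=I^{\fl}(0;V;b)-I^{\fl}(0;V;a)$. In particular $I^{\fl}(a;V;a)=0$.
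\item[(I2)] $I^{\fl}(a;V;b)$ is unchanged when all entries and endpoints are multiplied by a root of unity.
\item[(I3)] $I^{\fl}(a;\{0\}^{r};b)=0$ for $r\geq1$, and $I^{\fl}(a;\{\eta\}^{r};b)=0$ for any $\eta$ and $r\geq2$.
\item[(I4)] $I^{\fl}(0;\{0\}^{j},\eta^{-1},\{0\}^{k};1)=(-1)^{j+1}\binom{j+k}{j}\Li^{\fl}_{j+k+1}(\eta)$.
\end{itemize}

\paragraph{Depth one.} Put
$$\ell_{r}=\Li_{r}^{\m}(\lambda),\qquad \theta_{r}=\tfrac12\left(\ell_{r}+(-1)^{r-1}\overline{\ell_{r}}\right),\qquad \kappa_{r}=\tfrac12(1-2^{1-r})(1-3^{1-r}).$$

\begin{lemm}\label{kernel}
For $w\geq2$, the elements of $\cH_{w}$ killed by all $D_{r}$ with $r<w$ form the space $\Q\LL^{w}\oplus\Q\theta_{w}$, and $\theta_{w}^{\fl}\neq0$. Moreover $\ell_{1}=\LL/6$, and for all $w\geq1$,
\begin{equation}\label{eq:depth1}
\ell_{w}^{+}=\kappa_{w}\zeta^{\m}(w),\qquad \ell_{w}^{-}\neq0,\qquad \ell_{w}-\theta_{w}\in\Q\LL^{w}.
\end{equation}
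\end{lemm}
\begin{proof}
Weight $1$ follows from $\Li_{1}(\lambda)=i\pi/3$. Let $w\geq2$. By (\ref{eq:falphabet}) the kernel is spanned by $\LL^{w}$ and $f_{w}$. By (\ref{eq:Dr}), (I1) and (I3) it contains $\ell_{w}$, $\overline{\ell_{w}}$ and $\zeta^{\m}(w)$. The distribution relations give $\Re\Li_{w}(\lambda)=\kappa_{w}\zeta(w)\neq0$, and
$$\Im\Li_{w}(\lambda)=\tfrac{\sqrt3}{2}\left(1+2^{-w}-4^{-w}-5^{-w}+\cdots\right)>0 .$$
So the periods of $\LL^{w}$ and $\theta_{w}$ are nonzero, one real and the other purely imaginary. These two elements therefore form a basis of the kernel, and $\per$ is injective on it. This proves the first two formulas in (\ref{eq:depth1}). The third holds because conjugation multiplies $\ell_{w}-\theta_{w}$ by $(-1)^{w}$.
\end{proof}

An element $\sigma\in\fu_{r}$ acts on $\cH$ as the derivation $(\sigma\otimes\mathrm{id})D_{r}$. For each $r\geq2$ choose $\sigma_{r}\in\fu_{r}$ with $\sigma_{r}\theta_{r}=1$. After projecting to an eigenspace we may assume $\overline{\sigma_{r}}=(-1)^{r-1}\sigma_{r}$. Commutators kill $\theta_{r}$, so the $\sigma_{r}$ generate $\fu$ freely. We have
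\begin{equation}\label{eq:values}
\sigma_{r}\ell_{r}=1,\qquad \sigma_{r}\overline{\ell_{r}}=(-1)^{r-1},\qquad
\sigma_{r}\zeta^{\m}(r)=\begin{cases}\kappa_{r}^{-1}&r\text{ odd},\\0&r\text{ even},\end{cases}
\end{equation}
and, for any $\xi\in\cH$,
\begin{equation}\label{eq:parity}
\sigma_{r}(\xi^{\pm})=(\sigma_{r}\xi)^{\pm}\quad(r\text{ odd}),\qquad\qquad \sigma_{r}(\xi^{\pm})=(\sigma_{r}\xi)^{\mp}\quad(r\text{ even}).
\end{equation}

\subsection{Galois descent}

The next lemma is a form of Glanois's criterion for sixth roots of unity \cite{Gl1}. We prove it in the form we need.

\begin{lemm}\label{descent}
The derivations $\sigma_{r}$ with $r$ even vanish on $\cH^{1}$. If $\xi\in\cH_{w}$ satisfies $\overline{\xi}=\xi$ and $\sigma_{r}\xi\in\cH^{1}$ for all $2\leq r<w$, then $\xi\in\cH^{1}$.
\end{lemm}
\begin{proof}
The surjection $\fu\to\fu^{1}$ is invariant under conjugation, so it kills $\sigma_{r}$ for even $r$. It then sends the $\sigma_{r}$ with $r$ odd to free generators. Its kernel $\mathfrak{n}$ is thus the ideal generated by the even $\sigma_{r}$. The elements of $\cH$ killed by $\mathfrak{n}$ are the effective periods of $\mathcal{MT}(\Z)$, that is, $\cH^{1}\oplus\LL\cH^{1}$.

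Let $\xi$ be as in the statement. Since $\sigma_{w}\xi\in\Q$, we have $\sigma_{r}\xi\in\cH^{1}$ for all $r$. For even $r$, conjugation changes the sign of $\sigma_{r}\xi$ by (\ref{eq:parity}) and fixes $\cH^{1}$, so $\sigma_{r}\xi=0$. Hence $\Q\xi+\cH^{1}$ is a $\fu$-module killed by the even generators, and so by $\mathfrak{n}$. Therefore $\xi\in\cH^{1}\oplus\LL\cH^{1}$, and $\overline{\xi}=\xi$ forces $\xi\in\cH^{1}$.
\end{proof}

For alternating sums we use $\Li_{r}^{\m}(-1)=(2^{1-r}-1)\zeta^{\m}(r)$ for $r\geq2$, and the following result of Glanois \cite[Corollary 2.4 and Theorem D.1]{Gl2}:
\begin{equation}\label{eq:U}
U_{m,n}:=\Li^{\m}_{m,n}(-1,-1)\in\cH^{1}\qquad\text{for odd } m,n\geq3.
\end{equation}

\section{Some honorary multiple Deligne values}

For $a,b\geq1$ put
$$H_{a,b}=\sum_{s=0}^{b-1}\frac{(-\ell_{1})^{s}}{s!}\,Z^{\m}(A^{a}D^{b-s})\in\cH_{a+b}.$$

\begin{theo}\label{honorary}
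For all $a,b\geq1$ we have $H_{a,b}^{+}\in\cH^{1}$.
\end{theo}
\begin{proof}
We use induction on $a+b$. Let $r<a+b$. By Lemma \ref{coactH}, $D_{r}H_{a,b}$ is a sum of terms $z\otimes\eta$ with $\overline{z}=z$, where $\eta$ is either some $H_{a',b'}$ of smaller weight or a power of $\ell_{1}$. So $D_{r}(H_{a,b}^{+})$ is the sum of the terms $z\otimes\eta^{+}$. Each $\eta^{+}$ lies in $\cH^{1}$: in the first case by induction, and in the second because $\eta^{+}\in\Q[\LL^{2}]$. Lemma \ref{descent} now applies.
\end{proof}

For even $w$ we write
$$R_{w}=Z^{\m}(A^{w-2}D^{2})^{+}.$$

\begin{coro}\label{class}
Let $W$ be a legal word of depth two in $A,B,D$ that contains $D$. Then $Z^{\m}(W)^{+}$ lies in $\cH^{1}$ if and only if
$$W=A^{2j}D^{2}\qquad\text{or}\qquad W=A^{a}DA^{2j}B\qquad\text{for some } a,j\geq0.$$
In particular $R_{w}\in\cH^{1}$, and Conjecture 5 is true.
\end{coro}
\begin{proof}
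We have $R_{2}=\ell_{1}^{2}/2\in\cH^{1}$. For even $w\geq4$,
$$R_{w}=H_{w-2,2}^{+}+\ell_{1}\,\ell_{w-1}^{-}.$$
The last term lies in $\Q\LL^{w}$ by (\ref{eq:depth1}), so $R_{w}\in\cH^{1}$.

For the other words, let $\xi=Z^{\m}(W)$ have weight $w=m+n$, with $m,n$ as in (\ref{eq:words}). We use Lemma \ref{coact2} and formulas (\ref{eq:depth1}) to (\ref{eq:parity}), for $2\leq r<w$.
\begin{itemize}
\item If $\xi=\Li^{\m}_{m,n}(1,\lambda)$ and $r$ is even, then $\sigma_{r}(\xi^{+})=(-1)^{n}\binom{r-1}{n-1}\ell_{w-r}^{-}$. This is nonzero for $r\geq n$. Such an $r$ exists unless $m=1$ and $n$ is odd, which is the case of $R_{w}$.
\item If $\xi=\Li^{\m}_{m,n}(\lambda,1)$ and $r$ is even, then $\sigma_{r}(\xi^{+})=(-1)^{m+1}\binom{r-1}{m-1}\ell_{w-r}^{-}$. This is nonzero for $r\geq m$. Such an $r$ exists because $n\geq2$.
\item If $\xi=\Li^{\m}_{m,n}(\overline{\lambda},\lambda)$, then $\sigma_{r}\xi\in(-1)^{m-1}\delta_{r,m}\,\ell_{n}+\Q\zeta^{\m}(w-r)$. For even $m$ we get $\sigma_{m}(\xi^{+})=-\ell_{n}^{-}\neq0$. For odd $m$ we get $\sigma_{r}(\xi^{+})\in\Q\zeta^{\m}(w-r)$ for all $r$.
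\end{itemize}
Lemma \ref{descent} decides each case.
\end{proof}

\section{The sum rule in odd weight}

Let $w=2h+1\geq3$. For $\mathbf{c}=(c_{1},\ldots,c_{h})\in\Q^{h}$ put
$$X(\mathbf{c})=\sum_{k=1}^{h}c_{k}\,Z_{k}^{-},\qquad Z_{k}=Z^{\m}(A^{w-2k-1}DA^{2k-1}B)=\Li^{\m}_{2k,w-2k}(\overline{\lambda},\lambda).$$
We call an element of $\cH_{w}$ \textit{reducible} if it is a linear combination of $\ell_{w}$, $\zeta^{\m}(w)$ and products of elements of positive weight. Let $v_{3}$ be the $3$-adic valuation.

\begin{theo}\label{sumrule}
The vectors $\mathbf{c}$ for which $X(\mathbf{c})$ is reducible form a line in $\Q^{h}$. For $\mathbf{c}$ on this line, $X(\mathbf{c})\in\Q\LL^{w}$. If moreover $\mathbf{c}\neq0$, then every $c_{k}$ is nonzero, and
\begin{equation}\label{eq:val}
v_{3}(c_{h-t}/c_{h})=2t-1-v_{3}(t)\qquad(1\leq t<h).
\end{equation}
\end{theo}

This line contains exactly one primitive integer vector with $c_{1}>0$, so the theorem is the motivic form of Conjecture 4. The period map then gives $X_{w}\in\Q\pi^{w}$.

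\subsection{Coaction}

Put
$$b_{j,k}=\binom{2j-1}{2k-1}-\binom{2j-1}{2h-2k},\qquad e_{j}(\mathbf{c})=\sum_{k=1}^{h}b_{j,k}c_{k}-\kappa_{w-2j}\,c_{j}.$$

\begin{lemm}\label{sigmaX}
For $1\leq j<h$ we have $\sigma_{2j}X(\mathbf{c})=e_{j}(\mathbf{c})\,\zeta^{\m}(w-2j)$. All the other $\sigma_{r}$ with $r<w$ kill $X(\mathbf{c})$.
\end{lemm}
\begin{proof}
Lemma \ref{coact2} and (\ref{eq:values}) give, for $2\leq r<w$,
$$\sigma_{r}Z_{k}=-\delta_{r,2k}\,\ell_{w-2k}+\left[\binom{r-1}{2k-1}+(-1)^{r-1}\binom{r-1}{2h-2k}\right]\zeta^{\m}(w-r).$$
For odd $r$ this is fixed by conjugation, so $\sigma_{r}(Z_{k}^{-})=0$ by (\ref{eq:parity}). For $r=2j$ we obtain
$$\sigma_{2j}(Z_{k}^{-})=(\sigma_{2j}Z_{k})^{+}=(b_{j,k}-\delta_{j,k}\kappa_{w-2j})\,\zeta^{\m}(w-2j).$$
This vanishes for $j=h$, since $\zeta^{\m}(1)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{sumrule}}

\noindent\textbf{Claim 1.} \textit{$X(\mathbf{c})$ is reducible if and only if}
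\begin{equation}\label{eq:system}
e_{j}(\mathbf{c})=0\qquad(1\leq j<h),
\end{equation}
\textit{and in that case $X(\mathbf{c})\in\Q\LL^{w}$.}

\begin{proof}
Let $1\leq j<h$. The derivation $[\sigma_{w-2j},\sigma_{2j}]$ lowers the weight by $w$, so it kills the products of weight $w$. It kills $\ell_{w}$ and $\zeta^{\m}(w)$ because both $\sigma_{w-2j}$ and $\sigma_{2j}$ do. By Lemma \ref{sigmaX} it sends $X(\mathbf{c})$ to $e_{j}(\mathbf{c})/\kappa_{w-2j}$. Reducibility therefore implies (\ref{eq:system}).

Conversely, assume (\ref{eq:system}). Then all $\sigma_{r}$ with $r<w$ kill $X(\mathbf{c})$. As the $\sigma_{r}$ generate $\fu$, so do all $D_{r}$ with $r<w$. Lemma \ref{kernel} gives $X(\mathbf{c})\in\Q\LL^{w}\oplus\Q\theta_{w}$. Conjugation changes the sign of $X(\mathbf{c})$ and of $\LL^{w}$, and it fixes $\theta_{w}$. So $X(\mathbf{c})$ is a multiple of $\LL^{w}$, which is a product.
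\end{proof}

\noindent\textbf{Claim 2.} \textit{The solutions of (\ref{eq:system}) form a line. Its nonzero points satisfy $c_{h}\neq0$ and (\ref{eq:val}).}

\begin{proof}
For $j<h$ we have $b_{j,h}=-1$, so the system reads
\begin{equation}\label{eq:fixed}
c_{j}=\kappa_{w-2j}^{-1}\Big(\sum_{k<h}b_{j,k}c_{k}-c_{h}\Big)\qquad(1\leq j<h).
\end{equation}
Put $t=h-j\geq1$. Then $\kappa_{w-2j}=(4^{t}-1)(9^{t}-1)/(2\cdot36^{t})$. Since $v_{3}(4^{t}-1)=1+v_{3}(t)$,
$$v_{3}(\kappa_{w-2j}^{-1})=2t-1-v_{3}(t)\geq1.$$
View (\ref{eq:fixed}) as a system in $c_{1},\ldots,c_{h-1}$. The $b_{j,k}$ are integers, so its matrix has entries in $\Z_{(3)}$ and is the identity modulo $3$. It is thus invertible over $\Z_{(3)}$, and each value of $c_{h}$ gives exactly one solution.

Take $c_{h}=1$. Then $c_{j}\in3\Z_{(3)}$ for all $j<h$, so the bracket in (\ref{eq:fixed}) is congruent to $-1$ modulo $3$. Hence $v_{3}(c_{j})=v_{3}(\kappa_{w-2j}^{-1})$, and in particular $c_{j}\neq0$.
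\end{proof}

The two claims prove the theorem.

\medskip
\noindent\textit{Examples.} The primitive solution is $(3,2)$ for $w=5$ and $(54,57,29)$ for $w=7$.

\section{Reduction to depth two and cusp forms}

In this section $w\geq4$ is even and $d=w-2$. (Conjecture 6 is trivial for $w=2$.) Let $\mathcal{D}_{w}\subset\cH^{1}_{w}$ be the span of $\zeta^{\m}(w)$ and the $\zeta^{\m}(m,n)$ with $m+n=w$ and $n\geq2$. By the shuffle product, it also contains $\zeta^{\m}(w-1,1)$ and the products $\zeta^{\m}(m)\zeta^{\m}(n)$.

For a homogeneous polynomial $p(x,y)$ of degree $d$, let $p_{r}$ be the coefficient of $x^{r-1}y^{w-r-1}$. The space $W_{w}$ of \textbf{even period polynomials} consists of those $p\in\Q[x,y]$, homogeneous of degree $d$ and even in each variable, such that
\begin{equation}\label{eq:period}
p(x,y)+p(x-y,x)-p(x-y,y)=0.
\end{equation}
Exchanging $x$ and $y$ in this equation shows that $p(y,x)=-p(x,y)$, so this agrees with the usual definition \cite{KZ}. Let $W^{0}_{w}\subset W_{w}$ be the subspace of polynomials divisible by $xy$. Then $W_{w}=W^{0}_{w}\oplus\Q(x^{d}-y^{d})$, and the projection onto $W^{0}_{w}$ is
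$$p\longmapsto p^{0}=p-p(1,0)\,(x^{d}-y^{d}).$$
The dimension of $W^{0}_{w}$ is $M_{w}$ (see Appendix B).

\begin{theo}\label{modular}
Let $K$ be a set of $M_{w}$ integers $k$ satisfying $3\leq2k+1<w/2$.
\begin{itemize}
\item[$(i)$] There is a unique family of rational numbers $(Q_{k})_{k\in K}$ such that
$$3^{w-4}R_{w}+\sum_{k\in K}Q_{k}\,U_{2k+1,w-2k-1}\in\mathcal{D}_{w}.$$
It is characterized by
\begin{equation}\label{eq:Q}
\sum_{k\in K}Q_{k}\,P_{2k+1}=\frac{P(1,3)}{18}\qquad\text{for all }P\in W^{0}_{w}.
\end{equation}
\item[$(ii)$] Summing over odd $m,n\geq3$ with $m+n=w$, we have
$$R_{w}-\frac12\sum_{m,n}3^{1-n}\,U_{m,n}\in\mathcal{D}_{w}.$$
\item[$(iii)$] $R_{w}$ lies in $\mathcal{D}_{w}$ if and only if $M_{w}=0$.
\end{itemize}
\end{theo}

Since $M_{w}\leq w/12$, we may take $K=\{1,\ldots,M_{w}\}$. By (\ref{eq:words}), part $(i)$ is then the motivic form of Conjecture 6.

\subsection{Coaction and period polynomials}

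Let $O$ be the set of odd integers $r$ with $3\leq r\leq w-3$. Let $\mathcal{C}_{w}$ be the space of those $\xi\in\cH^{1}_{w}$ for which there are rational numbers $\xi_{r}$ with
$$D_{r}\xi=\xi_{r}\,\zeta^{\fl}(r)\otimes\zeta^{\m}(w-r)\quad(r\in O),\qquad D_{r}\xi=0\quad(r\notin O,\ r<w).$$
Let $V_{w}$ be the span of the monomials $x^{r-1}y^{w-r-1}$ with $r\in O$. We pair $\mathcal{C}_{w}$ with $V_{w}$ by
$$\langle\xi,p\rangle=\sum_{r\in O}\xi_{r}\,p_{r}.$$
The next lemma is the motivic form of the link between double zeta values and period polynomials \cite{GKZ}.

\begin{lemm}\label{orth}
We have $\mathcal{D}_{w}\subset\mathcal{C}_{w}$. An element $\xi\in\mathcal{C}_{w}$ lies in $\mathcal{D}_{w}$ if and only if $\langle\xi,p\rangle=0$ for all $p\in W^{0}_{w}$.
\end{lemm}
\begin{proof}
By Lemma \ref{coact2}, $\zeta^{\m}(m,n)$ lies in $\mathcal{C}_{w}$ for all $m,n\geq1$ with $m+n=w$, and
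$$\zeta^{\m}(m,n)_{r}=\delta_{r,m}+(-1)^{n-1}\binom{r-1}{n-1}+(-1)^{m}\binom{r-1}{m-1}.$$
By the binomial theorem, $\langle\zeta^{\m}(m,n),p\rangle$ is the coefficient of $x^{m-1}y^{n-1}$ in the left side of (\ref{eq:period}). So the orthogonal of $\mathcal{D}_{w}$ in $V_{w}$ is exactly $W^{0}_{w}$.

Suppose that $\xi$ is orthogonal to $W^{0}_{w}$. By linear algebra there is $\xi'\in\mathcal{D}_{w}$ with $\xi'_{r}=\xi_{r}$ for all $r\in O$. Then $\xi-\xi'$ is fixed by conjugation and killed by all $D_{r}$ with $r<w$. By Lemma \ref{kernel} it lies in $\Q\LL^{w}=\Q\zeta^{\m}(w)\subset\mathcal{D}_{w}$.
\end{proof}

Define an operator on homogeneous polynomials of degree $d$ by
\begin{equation}\label{eq:E}
(Ep)(x,y)=(1+2^{w-1})p(x,y)-p(2x,y)-p(x,2y)-p(x-y,2y)+p(x-y,2x).
\end{equation}
By Lemma \ref{hecke}, $E$ preserves $W_{w}$, and
$$p\longmapsto p^{*}:=2^{-d}(Ep)^{0}$$
is an automorphism of $W^{0}_{w}$.

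\begin{lemm}\label{pairings}
The elements $R_{w}$ and $U_{m,w-m}$, for $m\in O$, lie in $\mathcal{C}_{w}$. For $p\in W^{0}_{w}$,
$$\langle U_{m,w-m},p\rangle=(p^{*})_{m},\qquad\qquad\langle R_{w},p\rangle=\tfrac12\,3^{-d}\,p^{*}(3,1).$$
\end{lemm}
\begin{proof}
These elements lie in $\cH^{1}$ by (\ref{eq:U}) and Corollary \ref{class}.

\textit{The alternating sums.} Put $n=w-m$ and $\epsilon_{r}=2^{1-r}-1$. Lemma \ref{coact2} shows that $U_{m,n}\in\mathcal{C}_{w}$, with
$$(U_{m,n})_{r}=\delta_{r,m}\,\epsilon_{m}\epsilon_{n}+\epsilon_{r}\left[\binom{r-1}{n-1}-\binom{r-1}{m-1}\right].$$
Multiplying each $p_{r}$ by $\epsilon_{r}$ replaces $p(x,y)$ by $p(x/2,y)-p(x,y)$. Hence $\langle U_{m,n},p\rangle$ is the coefficient of $x^{m-1}y^{n-1}$ in
\begin{multline*}
p\left(\tfrac x2,\tfrac y2\right)-p\left(\tfrac x2,y\right)-p\left(x,\tfrac y2\right)+p(x,y)\\
+p\left(\tfrac{x-y}{2},x\right)-p\left(\tfrac{x-y}{2},y\right)-p(x-y,x)+p(x-y,y).
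\end{multline*}
By (\ref{eq:period}) the last two terms add up to $p(x,y)$. By homogeneity the whole expression is then $2^{-d}Ep$. Since $m\in O$, the coefficient in question is $(p^{*})_{m}$.

\textit{The element $R_{w}$.} For $2\leq r<w$, Lemma \ref{coact2} gives
$$D_{r}\Li^{\m}_{1,w-1}(1,\lambda)=\left(\delta_{r,w-1}\,\ell^{\fl}_{w-1}-\zeta^{\fl}(r)\right)\otimes\ell_{w-r}.$$
The left factor is fixed by conjugation, because $w-1$ is odd. Also $\ell_{1}^{+}=0$. So (\ref{eq:depth1}) shows that $R_{w}\in\mathcal{C}_{w}$, with $(R_{w})_{r}=-\kappa_{w-r}$. Expanding $\kappa_{w-r}$ and using $p(1,1)=0$, we find
\begin{equation}\label{eq:Rp}
\langle R_{w},p\rangle=\frac{p(1,\frac12)+p(1,\frac13)-p(1,\frac16)}{2}=\frac{3^{d}p(2,1)+2^{d}p(3,1)-p(6,1)}{2\cdot6^{d}}.
\end{equation}
Now (\ref{eq:period}) gives $p(3,2)=p(3,1)-p(2,1)$. We also have $p(2,2)=p(1,0)=0$ and $p(2,6)=-2^{d}p(3,1)$. Substituting in (\ref{eq:E}) yields
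$$(Ep)(3,1)=2^{d}p(3,1)+p(2,1)-p(6,1),\qquad (Ep)(1,0)=-p(2,1).$$
Therefore $(Ep)^{0}(3,1)=(Ep)(3,1)+(3^{d}-1)p(2,1)$, which is the last numerator in (\ref{eq:Rp}).
\end{proof}

\subsection{Proof of Theorem \ref{modular}}

\begin{proof}
$(i)$ Let $Y$ be the combination in the statement, with arbitrary rational $Q_{k}$. By Lemma \ref{pairings},
$$\langle Y,p\rangle=\frac{p^{*}(3,1)}{18}+\sum_{k\in K}Q_{k}\,(p^{*})_{2k+1}\qquad(p\in W^{0}_{w}).$$
As $p$ runs through $W^{0}_{w}$, so does $P=p^{*}$, and $P(3,1)=-P(1,3)$. By Lemma \ref{orth}, $Y$ lies in $\mathcal{D}_{w}$ if and only if (\ref{eq:Q}) holds. By Lemma \ref{signs}, the linear forms $P\mapsto P_{2k+1}$ with $k\in K$ are a basis of the dual of $W^{0}_{w}$. So (\ref{eq:Q}) has exactly one solution.

$(ii)$ For $P\in W^{0}_{w}$ we have $3^{-d}P(3,1)=\sum_{m\in O}3^{1-(w-m)}P_{m}$. Apply this to $P=p^{*}$ and use Lemmas \ref{pairings} and \ref{orth}.

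$(iii)$ By the same two lemmas, $R_{w}\in\mathcal{D}_{w}$ if and only if $P(3,1)=0$ for all $P\in W^{0}_{w}$. By Lemma \ref{hecke} this happens exactly when $M_{w}=0$.
\end{proof}

\noindent\textit{Examples.} When $M_{w}=1$, equation (\ref{eq:Q}) gives $Q_{w,1}=P(1,3)/(18P_{3})$. In the table, the unlisted coefficients of $P$ follow from antisymmetry.
$$\begin{array}{c|l|r|r}
w&P_{3},P_{5},\ldots&P(1,3)&Q_{w,1}\\ \hline
12&1,\,-3&4608&256\\
16&2,\,-7,\,11&714240&19840\\
18&8,\,-25,\,26&26496000&184000\\
20&3,\,-10,\,14,\,-13&88058880&1630720
\end{array}$$
The last column agrees with the values found numerically in \cite[\S4]{B}.

\appendix

\section{Coaction computations}

\begin{lemm}\label{coact2}
Let $x,y$ be roots of unity, $m,n\geq1$, $w=m+n$ and $1\leq r<w$. Then
\begin{multline*}
D_{r}\Li^{\m}_{m,n}(x,y)=\delta_{r,m}\,\Li^{\fl}_{m}(x)\otimes\Li^{\m}_{n}(y)\\
+\left[(-1)^{r-n}\binom{r-1}{n-1}\Li_{r}^{\fl}(y)+(-1)^{m}\binom{r-1}{m-1}\Li_{r}^{\fl}(x^{-1})\right]\otimes\Li^{\m}_{w-r}(xy).
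\end{multline*}
\end{lemm}
\begin{proof}
Put $\alpha=(xy)^{-1}$ and $\beta=y^{-1}$, and apply (\ref{eq:Dr}) to $(0;\alpha,\{0\}^{m-1},\beta,\{0\}^{n-1};1)$. A cut vanishes if both its endpoints are $0$, or if its interior consists of zeros. We evaluate the others by (I1), (I2) and (I4).
\begin{itemize}
\item The cut from the initial $0$ to $\beta$ has $r=m$ and gives the first term.
\item The cut from $\alpha$ to a zero after $\beta$ exists for $m\leq r\leq w-2$. Its left factor is
$$-I^{\fl}(0;\{0\}^{m-1},\beta,\{0\}^{r-m};\alpha)=-(-1)^{m}\binom{r-1}{m-1}\Li^{\fl}_{r}(x^{-1}).$$
\item The cut from a zero between $\alpha$ and $\beta$ to the final $1$ exists for $n\leq r\leq w-2$. Its left factor is
$$I^{\fl}(0;\{0\}^{r-n},\beta,\{0\}^{n-1};1)=-(-1)^{r-n}\binom{r-1}{n-1}\Li^{\fl}_{r}(y).$$
\item The cut from $\alpha$ to the final $1$ has $r=w-1$. By (I1), its left factor is the sum of the two preceding expressions at $r=w-1$.
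\end{itemize}
In the last three cases the right factor is $-\Li^{\m}_{w-r}(xy)$.
\end{proof}

Put $\mu=\overline{\lambda}$ and $z_{j,k}=(-1)^{j}I^{\fl}(\mu;\{\mu\}^{j},\{0\}^{k};0)$ for $j+k\geq1$. By (I2) we may replace $\mu$ by $1$ in this definition, so $z_{j,k}$ is fixed by conjugation.

\begin{lemm}\label{coactH}
Let $a,b\geq1$, $1\leq r<a+b$ and $e=a+b-r$. Then
$$D_{r}H_{a,b}=\sum_{\substack{j+k=r\\0\leq j<b,\ 0\leq k<a}}z_{j,k}\otimes H_{a-k,b-j}\;-\;z_{r-a,a}\otimes\frac{(-\ell_{1})^{e}}{e!},$$
where the last term is present only when $r>a$.
\end{lemm}
\begin{proof}
Write $N_{a,b}=Z^{\m}(A^{a}D^{b})=(-1)^{b}I^{\m}(0;\{\mu\}^{b},\{0\}^{a};1)$. A cut of length $r<a+b$ that starts at a zero either ends at a zero or has a constant interior. It vanishes by (I1), (I3) and $\cL_{1}=0$. A cut between two letters $\mu$ vanishes by (I1). What remains are the cuts from a letter $\mu$ to a zero or to the final $1$. Since $Z^{\m}(D^{e})=\ell_{1}^{e}/e!$, they give
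\begin{equation}\label{eq:N}
D_{r}N_{a,b}=\sum_{\substack{j+k=r\\0\leq j<b,\ 0\leq k<a}}z_{j,k}\otimes N_{a-k,b-j}+\left(z_{r-a,a}+N^{\fl}_{a,r-a}\right)\otimes\frac{\ell_{1}^{e}}{e!}.
\end{equation}
We used (I1) to split the last left factor. That term occurs only for $r>a$, since the cut with $r=a$ vanishes by (I3).

As $D_{r}\ell_{1}=0$, we have $D_{r}H_{a,b}=\sum_{s=0}^{b-1}\big(1\otimes\frac{(-\ell_{1})^{s}}{s!}\big)D_{r}N_{a,b-s}$. The terms with $s>e$ vanish for reasons of weight. For $s<e$ we use (\ref{eq:N}) with $b-s$ in place of $b$. A given pair $(j,k)$ with $k<a$ occurs exactly for $0\leq s<b-j$, and these terms add up to $z_{j,k}\otimes H_{a-k,b-j}$. If $r\leq a$, then $e\geq b$ and there is nothing else.

Suppose $r>a$, so that $e\leq b-1$. The last terms of (\ref{eq:N}) contribute
$$\left(z_{r-a,a}+N^{\fl}_{a,r-a}\right)\otimes\sum_{s<e}\frac{(-\ell_{1})^{s}\,\ell_{1}^{e-s}}{s!\,(e-s)!}=-\left(z_{r-a,a}+N^{\fl}_{a,r-a}\right)\otimes\frac{(-\ell_{1})^{e}}{e!}.$$
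For $s=e$ the element $N_{a,b-e}=N_{a,r-a}$ has weight $r$, and it contributes $N^{\fl}_{a,r-a}\otimes(-\ell_{1})^{e}/e!$. The two terms in $N^{\fl}_{a,r-a}$ cancel.
\end{proof}

\section{Periods of cusp forms}

Let $S_{w}$ be the real vector space of cusp forms of weight $w$ for $\mathrm{SL}_{2}(\Z)$ with real Fourier coefficients. For $f\in S_{w}$ put
$$\Lambda(f,s)=\int_{0}^{\infty}f(it)\,t^{s-1}dt,\qquad \rho_{f}(x,y)=\int_{0}^{i\infty}f(\tau)(x-\tau y)^{d}\,d\tau.$$
Taking the imaginary parts of the coefficients of $\rho_{f}$ gives
\begin{equation}\label{eq:pf}
p_{f}(x,y)=\sum_{j\text{ even}}(-1)^{j/2}\binom{d}{j}\Lambda(f,j+1)\,x^{d-j}y^{j}.
\end{equation}
By the Eichler--Shimura theorem \cite[\S1.1]{KZ}, the map $f\mapsto p_{f}$ identifies $S_{w}$ with a complement of $\R(x^{d}-y^{d})$ in $W_{w}\otimes\R$. So $f\mapsto p_{f}^{0}$ is an isomorphism $S_{w}\to W^{0}_{w}\otimes\R$.

The next proof uses two cases of Manin's formulas for Hecke operators on periods \cite{Ma}, which we rederive.

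\begin{lemm}\label{hecke}
The operator $E$ preserves $W_{w}$, and $p\mapsto(Ep)^{0}$ is an automorphism of $W^{0}_{w}$. If $M_{w}>0$, then $P(3,1)\neq0$ for some $P\in W^{0}_{w}$.
\end{lemm}
\begin{proof}
For a prime $q$, the Hecke operator is $T_{q}f(\tau)=q^{w-1}f(q\tau)+q^{-1}\sum_{b\bmod q}f(\frac{\tau+b}{q})$. Evaluating at a point where $(\Im\tau)^{w/2}|f(\tau)|$ is maximal shows that its eigenvalues on cusp forms have modulus at most $(q+1)q^{w/2-1}$. This is less than $1+q^{w-1}$.

Changes of variable give
$$\rho_{T_{q}f}(x,y)=\rho_{f}(qx,y)+\sum_{b\bmod q}\int_{b/q}^{i\infty}f(z)(x+by-qzy)^{d}\,dz .$$
For a nonzero integer $N$, split the path from $1/N$ to $i\infty$ at $0$, and substitute $z=\tau/(N\tau+1)$ in the first part. This gives
$$\int_{1/N}^{i\infty}f(z)(X-zY)^{d}\,dz=\rho_{f}(X,Y)-\rho_{f}(X,Y-NX).$$

Take $q=2$ with $b\in\{0,-1\}$, and pass to imaginary parts:
$$p_{T_{2}f}(x,y)=p_{f}(2x,y)+p_{f}(x,2y)+p_{f}(x-y,2y)-p_{f}(x-y,2x).$$
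Thus $Ep_{f}=p_{g}$ with $g=(1+2^{w-1}-T_{2})f$. A direct check gives $E(x^{d}-y^{d})=0$. So $E$ preserves $W_{w}$, and $(Ep_{f}^{0})^{0}=p_{g}^{0}$. The map $f\mapsto g$ is invertible by the eigenvalue bound, which proves the first assertion.

Now take $q=3$ with $b\in\{0,\pm1\}$, and $(x,y)=(1,0)$:
$$p_{T_{3}f}(1,0)=(3^{d}+3)\,p_{f}(1,0)+2p_{f}(3,1)=(1+3^{w-1})\,p_{f}(1,0)+2p^{0}_{f}(3,1).$$
For a normalized eigenform $f$ with $T_{3}f=a_{3}f$, this reads
$$2p_{f}^{0}(3,1)=(a_{3}-1-3^{w-1})\,\Lambda(f,1).$$
The first factor is nonzero by the eigenvalue bound. The second equals $\pm\Lambda(f,w-1)$, which is nonzero because the Euler product converges absolutely at $w-1$. So $P\mapsto P(3,1)$ is nonzero on $W^{0}_{w}\otimes\R$, and hence on $W^{0}_{w}$.
\end{proof}

The last lemma applies the classical method of counting sign changes \cite[Part V]{PS}. For other explicit bases of periods, see \cite{Fu}.

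\begin{lemm}\label{signs}
For $K$ as in Theorem \ref{modular}, the forms $P\mapsto P_{2k+1}$ with $k\in K$ are a basis of the dual of $W^{0}_{w}$.
\end{lemm}
\begin{proof}
Write $M=M_{w}$ and assume $M>0$. By (\ref{eq:pf}), $(p_{f}^{0})_{2k+1}$ is a nonzero multiple of $\Lambda(f,w-2k-1)$, and $w-2k-1>w/2$. So it is enough to rule out a nonzero $f\in S_{w}$ with $\Lambda(f,w/2+s_{j})=0$ for $M$ distinct positive numbers $s_{1},\ldots,s_{M}$.

Suppose there is such an $f$. Put $\varepsilon=(-1)^{w/2}$ and $\phi(u)=e^{wu/2}f(ie^{u})$. Modularity gives $\phi(-u)=\varepsilon\phi(u)$, so
$$0=\Lambda(f,w/2+s_{j})=\int_{0}^{\infty}\phi(u)\,\psi_{j}(u)\,du,\qquad \psi_{j}(u)=e^{s_{j}u}+\varepsilon e^{-s_{j}u}.$$

By the structure of the ring of modular forms, $f=\Delta^{M}E_{4}^{\alpha}E_{6}^{\beta}F(J)$, where $\alpha\in\{0,1,2\}$, $\beta\in\{0,1\}$, $J$ is the modular invariant and $F$ is a polynomial of degree less than $M$. On the half-line $\{it:t>1\}$, the forms $\Delta,E_{4},E_{6}$ have no zero and $J$ is injective. So the real function $\phi$ changes sign on $(0,\infty)$ at points $u_{1},\ldots,u_{\nu}$ with $\nu<M$.

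Choose a nonzero real combination $\psi$ of $\psi_{1},\ldots,\psi_{\nu+1}$ that vanishes at $u_{1},\ldots,u_{\nu}$. It is a sum of at most $2\nu+2$ real exponentials. By Rolle's theorem it has at most $2\nu+1$ real zeros, counted with multiplicity. As $\psi$ is even or odd, at most $\nu$ of these are positive. Hence the $u_{j}$ are simple zeros, and they are the only positive zeros of $\psi$. So $\phi\psi$ does not change sign on $(0,\infty)$ and is not identically zero. This contradicts $\int_{0}^{\infty}\phi\psi\,du=0$.
\end{proof}

\begin{thebibliography}{GKZ}

\bibitem[Ba]{Ba} H. Bachmann, \textit{Shifted log-sine integrals and multiple zeta values}, arXiv:2609.27834.

\bibitem[BBK]{BBK} J. Borwein, D. Broadhurst, J. Kamnitzer, \textit{Central binomial sums, multiple Clausen values, and zeta values}, Experiment. Math. 10 (2001), 25--34.

\bibitem[B]{B} D. Broadhurst, \textit{Multiple Deligne values: a data mine with empirically tamed denominators}, arXiv:1409.7204.

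\bibitem[Br]{Br} F. Brown, \textit{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.

\bibitem[De]{De} P. Deligne, \textit{Le groupe fondamental unipotent motivique de $\mathbb{G}_{m}-\mu_{N}$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010), 101--141.

\bibitem[DG]{DG} P. Deligne, A. Goncharov, \textit{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem[Fu]{Fu} S. Fukuhara, \textit{Explicit formulas for Hecke operators on cusp forms, Dedekind symbols and period polynomials}, J. reine angew. Math. 607 (2007), 163--216.

\bibitem[GKZ]{GKZ} H. Gangl, M. Kaneko, D. Zagier, \textit{Double zeta values and modular forms}, in Automorphic Forms and Zeta Functions, World Scientific, 2006, 71--106.

\bibitem[Gl1]{Gl1} C. Glanois, \textit{Motivic unipotent fundamental groupoid of $\mathbb{G}_{m}\setminus\mu_{N}$ for $N=2,3,4,6,8$ and Galois descents}, J. Number Theory 160 (2016), 334--384.

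\bibitem[Gl2]{Gl2} C. Glanois, \textit{Unramified Euler sums and Hoffman $\star$ basis}, arXiv:1603.05178.

\bibitem[Go]{Go} A. Goncharov, \textit{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. 128 (2005), 209--284.

\bibitem[KZ]{KZ} W. Kohnen, D. Zagier, \textit{Modular forms with rational periods}, in Modular Forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem[Ma]{Ma} Yu. Manin, \textit{Periods of parabolic forms and $p$-adic Hecke series}, Math. USSR Sbornik 21 (1973), 371--393.

\bibitem[Pa1]{Pa1} E. Panzer, \textit{Feynman integrals and hyperlogarithms}, PhD thesis, arXiv:1506.07243.

\bibitem[Pa2]{Pa2} E. Panzer, \textit{The parity theorem for multiple polylogarithms}, J. Number Theory 172 (2017), 93--113.

\bibitem[PS]{PS} G. P\'olya, G. Szeg\H{o}, \textit{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem[Um]{Um} R. Umezawa, \textit{Multiple zeta values and iterated log-sine integrals}, Kyushu J. Math. 74 (2020), 233--254.

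\end{thebibliography}

\end{document}
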